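\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\qed}{\hfill$\square$\medskip}
\begin{document}
\title{Completeness of symmetry constraints for the dispersionless KP equation
and non-autonomous systems of hydrodynamic type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the reductions of the dispersionless KP equation to systems of
hydrodynamic type that have distinct characteristic speeds and admit simple
waves. The systems may depend explicitly on the independent variables. Near a
generic point there are two possibilities. Either the solutions are those of a
Gibbons--Tsarev reduction, and every such reduction is a symmetry constraint
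given by a contour integral. Or they are those of a constraint equating the
scaling symmetry with a symmetry generated by a rational function, with at most
one wave switched off. The second kind contains universal constraints: a single
one, with $N-2$ wave functions, yields every solution of the $N$-component
Gibbons--Tsarev system.
\end{abstract}

\section{Introduction}
The dispersionless KP (dKP) equation can be split in infinitely many ways into
two commuting (1+1)-dimensional systems of hydrodynamic type \cite{KG}. Gibbons
and Tsarev showed that the splittings with $N$ components depend on $N$
functions of one variable and are described by L\"owner equations
\cite{GT1,GT2}. Their existence has since become a test of integrability
\cite{FK}.

Bogdanov and Konopelchenko \cite{BK} proposed to regard these reductions as
symmetry constraints. They equated a flow of the hierarchy with a symmetry built
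from finitely many wave functions, and obtained the Zakharov and waterbag
reductions and their higher analogues. These families contain only finitely many
constants. The converse, that a reduction must be a symmetry constraint, was not
proved. Later work studied the Hamiltonian and Frobenius structures of these
families \cite{Pav,FS} and equations with sources \cite{XZ}. For general
reductions, the Sato function was represented by Cauchy integrals over slits
\cite{GT2,YG}, and commuting flows and Hamiltonian operators by contour
integrals \cite{GLR}. As far as we know, reductions depending explicitly on
$x,y,t$ have not been classified.

Here we prove the converse, in a class of reductions larger than that of Gibbons
and Tsarev. First, every Gibbons--Tsarev reduction is identified with a symmetry
constraint given by a contour integral (Proposition \ref{Pcontour}). Next, we
construct non-autonomous reductions from constraints that involve the scaling
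symmetry (Proposition \ref{Pscaling}). The main result is that these two
constructions exhaust all reductions with distinct speeds and simple waves
(Proposition \ref{Pclass}). Finally, for $N\ge3$ and any fixed nonzero constants
$c_k$, the single constraint
\[
xF_x+yF_y+tF_t-2F=c_1S_1+\dots+c_{N-2}S_{N-2}
\]
on the free energy $F$ and wave functions $S_k$ produces every solution of the
$N$-component Gibbons--Tsarev system (Proposition \ref{Puniv}). For two
components that system is itself (1+1)-dimensional; other generalizations of the
two-component case are given in \cite{OS}.

Several tools are borrowed. Proposition \ref{Pcontour} is close to the integral
representations just cited, and its proof is a variation of Schiffer type. The
vector fields of Section \ref{Sgeneric} form a Gibbons--Tsarev structure in the
sense of Odesskii \cite{Od}. Section \ref{Suniv} uses the generalized hodograph
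method \cite{Ts,Kr,MMM}. The classification uses the classical idea, due to
Kronecker and L\"owner, that a divided difference of finite rank comes from a
rational function.

\section{Hamilton--Jacobi equations and symmetries}
All functions are holomorphic and all statements are local. We write
$\bt=(x,y,t)$, and $d_\bt$ is the differential in $\bt$ with the other arguments
fixed. The dKP equation is
\be
u_y=w_x,\qquad u_t=uu_x+w_y. \label{dKP}
\ee
A \emph{wave function} is a solution of the Hamilton--Jacobi equations
\be
S_y=\tfrac12S_x^2+u,\qquad S_t=\tfrac13S_x^3+uS_x+w. \label{HJ}
\ee
On solutions of (\ref{dKP}) the following vector fields commute:
\[
L_2=\partial_y-p\,\partial_x+u_x\partial_p,\qquad
L_3=\partial_t-(p^2+u)\partial_x+(pu_x+w_x)\partial_p .
\]

The hierarchy \cite{TT} has the Sato function $z=p+u/p+w/p^2+\cdots$ and the
polynomials $B_n=(z^n)_+/n$. With $t_1,t_2,t_3=x,y,t$, the function
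\[
S(z)=\sum_{n\ge1}\frac{t_nz^n}{n}-\sum_{n\ge1}z^{-n}F_{t_n}
\]
satisfies $\partial_{t_n}S=B_n(p(z))$. In particular $u=F_{xx}$ and $w=F_{xy}$.
Our times differ from those of \cite{BK} by factors $n$. We need three kinds of
symmetries.

\emph{Contour symmetries.} Superposing the symmetries $\delta F=S(z_2)-S(z_1)$
of \cite{BK} along a contour $\Gamma$ gives
\be
\delta F=\Phi_c=\frac1{2\pi\mathrm i}\oint_\Gamma c(z)\,dS(z). \label{Phi}
\ee
If $S_z$ is holomorphic outside $\Gamma$, then $c(z)=z$ gives $\Phi_c=F_x$.

\emph{Finite symmetries.} Let $\Psi(p)$ be a rational function with $m$ finite
poles, counted with multiplicity, and growth $p^\nu$ at infinity. Put
\[
\mu=\max(2,\nu),\qquad M=m+\mu .
\]
The \emph{type} of $\Psi$ consists of $\mu$ and the orders of the finite poles.
A \emph{finite symmetry} is given by a function $\Omega(p,\bt)$ such that
$\Psi=\Omega_p$ is rational, of fixed type and with constant residues, and
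\begin{gather}
L_2\Omega=\alpha(\bt),\qquad L_3\Omega=p\,\alpha(\bt)+\beta(\bt),\label{fin}\\
d_\bt\Omega=\Psi(p)\Bigl(\frac{du}p+\frac{dw}{p^2}\Bigr)+O(p^{\mu-3}),
\qquad p\to\infty. \label{norm}
\end{gather}
Since $[L_2,L_3]=0$, we have $\alpha_y=\beta_x$ and
$\alpha_t=(u\alpha)_x+\beta_y$. Thus $(\delta u,\delta w)=(\alpha,\beta)$ solves
the linearization of (\ref{dKP}).

These are flows of the genus zero Whitham hierarchy \cite{Kr}. The choice
$\Omega=B_n$ gives the flow $t_n$. The choices $\Omega=\log(p-S_x)$ and
$\Omega=-\partial_xf(S_z)/(p-S_x)$ give the symmetries $\delta F=S$ and
$\delta F=f(S_z)$ used in \cite{BK}. Linear combinations with constant
coefficients are again finite symmetries.

\emph{Scaling.} With $\D=x\partial_x+y\partial_y+t\partial_t$, this is
$\delta F=\D F-2F$, or $(\delta u,\delta w)=(\D u,\D w)$. By a \emph{scaling
constraint} we mean
\be
\D u=\alpha,\qquad \D w=\beta, \label{sc}
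\ee
where $(\alpha,\beta)$ is a finite symmetry.

\section{Reductions and simple waves}
Let $R$ range over a domain $\Lambda\subset\mathbb C^N$. An $N$-component
\emph{reduction} consists of functions $u(R)$, $w(R)$ and systems
\be
R_y=A(R,\bt)R_x,\qquad R_t=C(R,\bt)R_x. \label{red}
\ee
We require $R_{yt}=R_{ty}$ identically, so that any initial value on an $x$-line
extends to a unique solution. We also require the following.
\begin{itemize}
\item[(R1)] Every solution of (\ref{red}) gives a solution $u,w$ of (\ref{dKP}).
\item[(R2)] The eigenvalues $p_j$ of $A$ (the \emph{speeds}) are distinct, and
the eigenvectors $r_j$ can be normalized by $r_j(u)=1$.
\item[(R3)] For each $j$, through each point $(R,\bt)$ there passes a
\emph{simple wave}, that is, a solution on which $R_x$ is a nonzero multiple of
$r_j$.
\end{itemize}
We regard the $r_j$ as vector fields on $\Lambda$ depending on the parameter
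$\bt$. The reduction is \emph{autonomous} if $A$ and $C$ do not depend on $\bt$.
Put
\[
\omega(p)=dx+p\,dy+(p^2+u)\,dt,\qquad \sigma(p)=x+py+(p^2+u)t .
\]

\begin{lemma}\label{L1}
In every reduction $C=A^2+u$, and
\begin{gather}
r_j(u)=1,\qquad r_j(w)=p_j, \label{a}\\
r_j(p_i)=\frac1{p_j-p_i},\qquad
[r_i,r_j]=\frac{2(r_i-r_j)}{(p_i-p_j)^2}\qquad(i\ne j), \label{b}\\
d_\bt p_j\ \text{ and }\ d_\bt r_j\ \text{ are multiples of }\ \omega(p_j).
\label{c}
\end{gather}
Conversely, any distinct functions $p_j$ and any frame $r_j$ satisfying
(\ref{a})--(\ref{c}) define a reduction.
\end{lemma}
\proof
The expression $R_{yt}-R_{ty}$ equals
\[
[A,C]R_{xx}+H(R_x,R_x)+(A_t-C_y+AC_x-CA_x)R_x,
\]
where $H(a,b)=(\partial_{Ca}A-\partial_{Aa}C+A\,\partial_aC-C\,\partial_aA)b$.
The three terms must vanish separately. Condition (R1) says that $du\,A=dw$ and
$du\,C=u\,du+dw\,A$. Together with $[A,C]=0$ this gives (\ref{a}) and
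$Cr_j=q_jr_j$, where $q_j=p_j^2+u$.

Differentiating the eigenvalue equations, we find $H(r_j,r_j)=0$ and
\begin{multline*}
\frac{H(r_j,r_i)+H(r_i,r_j)}{p_j-p_i}
=\bigl((p_j-p_i)r_j(p_i)-1\bigr)r_i-\bigl((p_i-p_j)r_i(p_j)-1\bigr)r_j\\
+(A-p_i)(A-p_j)[r_j,r_i].
\end{multline*}
This vanishes exactly when the first relation in (\ref{b}) holds and $[r_i,r_j]$
lies in the span of $r_i,r_j$. Applying $[r_i,r_j]$ to $u$ and $w$ then gives
the second relation.

On a simple wave $du$ is a nonzero multiple of $\omega(p_j)$, and $dR=r_j\,du$.
So $R$, $r_j=dR/du$ and $p_j=r_j(w)$ are functions of $u$ along it. This gives
(\ref{c}).

Conversely, assume (\ref{a})--(\ref{c}), and define $A$ and $C$ by their
eigenvalues $p_j$ and $q_j$. Then (R1) and (R2) hold, and the first two terms
above vanish. By (\ref{c}), the matrix in the third term sends $r_j$ to
$\bigl((q_j-C)A_x-(p_j-A)C_x\bigr)r_j$. This is zero by the $x$-derivatives of
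the eigenvalue equations.

Also by (\ref{c}), at fixed $R$ the integral surfaces of $\omega(p_j)$ are
planes on which $p_j$ and $r_j$ are constant. Solve $R_x=r_j$ on an $x$-line,
and extend $R$ as a constant along these planes. The result is a simple wave.
\qed

Only (\ref{c}) was derived from (R3). Hence (R3) is automatic for autonomous
systems.

On a solution of (\ref{red}) we have
\be
dR=\sum_j\theta^jr_j,\qquad \theta^j=\xi_j\,\omega(p_j), \label{theta}
\ee
where the \emph{amplitudes} $\xi_j$ are the components of $R_x$ in the frame
$r_j$.

\begin{lemma}\label{L2}
The forms (\ref{theta}) satisfy
\be
d\theta^j=\sum_{k\ne j}\frac{2\,\theta^k\wedge\theta^j}{(p_k-p_j)^2},\qquad
\Bigl(dp_j-\sum_{k\ne j}\frac{\theta^k}{p_k-p_j}\Bigr)\wedge\theta^j=0.
\label{T}
\ee
For any 1-forms $\theta^j$ and distinct functions $p_j$ on any manifold,
(\ref{T}) is equivalent to the Frobenius integrability of
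\[
\vartheta=dp+\sum_j\frac{\theta^j}{p-p_j}.
\]
\end{lemma}
\proof
By (\ref{c}), the exterior derivative of (\ref{theta}) is
$\sum_jd\theta^j\,r_j=\sum_{j<k}\theta^j\wedge\theta^k\,[r_k,r_j]$. Now
(\ref{b}) gives the first equation in (\ref{T}). The second follows directly
from (\ref{b}) and (\ref{c}).

Eliminate $dp$ from $d\vartheta$ by means of $\vartheta=0$. The result is
rational in $p$, vanishes at infinity, and has at most double poles at the
$p_j$. The two equations (\ref{T}) state that the coefficients of the simple and
the double pole at $p_j$ vanish.
\qed

For an autonomous reduction, (\ref{b}) says that the coframe on $\Lambda$ dual
to $r_j$ satisfies (\ref{T}). Then $\theta^j=\partial_ju\,dR^j$ in suitable
coordinates $R^j$, and (\ref{T}) becomes the Gibbons--Tsarev system
\be
\partial_kp_j=\frac{\partial_ku}{p_k-p_j},\qquad
\partial_j\partial_ku=\frac{2\,\partial_ju\,\partial_ku}{(p_k-p_j)^2},
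\qquad j\ne k. \label{GT}
\ee
Thus the autonomous reductions are those of \cite{GT1}, and $\vartheta=0$ is the
L\"owner equation.

\begin{lemma}\label{L3}
Suppose that two $N$-component reductions have $\bt$-independent maps to a
manifold $Y$. Suppose that $u,w,p_j$ come from the same functions on $Y$, and
that the $r_j$ project to the same vector fields on $Y$, all of which may depend
on $\bt$. Then the reductions have the same solutions $(u,w)$ through points
with the same image. This remains true if the second reduction has one more
component and we restrict it by $\xi_{N+1}=0$.
\end{lemma}
\proof
The $dx\wedge dy$ and $dx\wedge dt$ components of the first equation in
(\ref{T}) are evolution equations for $\xi_j$, linear and homogeneous in
$\xi_j$. With the projection of (\ref{theta}) they form a closed system of
Cauchy--Kovalevskaya type for the point of $Y$ and the amplitudes. This system
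is the same for both reductions, and it preserves $\xi_{N+1}=0$.

Given a solution of one reduction, take its amplitudes on an $x$-line and solve
$R_x=\sum\xi_jr_j$ in the other. The two solutions then have the same Cauchy
data for the closed system, so their projections coincide.
\qed

\section{Contour constraints for the dKP hierarchy}
Let $G$ be a union of disjoint closed discs $G_1,\dots,G_N$. Let $\phi$ be
holomorphic near $G$, and let $\phi'$ have exactly one zero $p_j^0$ in $G_j$,
simple and interior. Denote by $\mathcal B$ the Banach space of functions that
are holomorphic outside $G$, vanish at infinity, and have boundary values in the
Sobolev space $H^2(\partial G)$.

Let $\mathcal M_\phi$ be the set of functions $z=p+\eta(p)$, with
$\eta\in\mathcal B$ small, for which $\phi(z(p))$ extends from $\partial G$ to a
holomorphic function $Z(p)$ in $G$.

\begin{lemma}\label{L4}
(i) $\mathcal M_\phi$ is an $N$-dimensional manifold carrying an autonomous
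reduction with Sato function $z$.

(ii) Let a germ of a manifold $Y$ carry distinct functions $p_j$ and
nonvanishing 1-forms $\theta^j$ satisfying (\ref{T}). Then these are pulled back
from some $\mathcal M_\phi$. Any two germs of autonomous reductions from which
they are pulled back are isomorphic, up to additive constants in $u$ and $w$.
\end{lemma}
\proof
(i) Let $f_-$ denote the part of $f$ with negative Fourier modes, taken on each
circle. The equation of $\mathcal M_\phi$ is $\phi(p+\eta)_-=0$. Its left side
is holomorphic in $\eta$, because $H^2$ is a Banach algebra. Its differential at
zero is $\eta\mapsto(\phi'\eta)_-$.

This map is onto. Indeed, the data $f_j$ on the circles $\partial G_j$ have the
preimage $\sum_j(f_j/\phi')_-$, each term being continued outside its own disc.
The kernel consists of the functions $\sum_jb_j/(p-p_j^0)$. By the implicit
function theorem $\mathcal M_\phi$ is an $N$-dimensional manifold.

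The function $Z$ has one critical point $p_j$ in $G_j$. The critical value
$R^j=Z(p_j)$ has differential $b_j\phi''(p_j^0)$ on the kernel, so the $R^j$ are
coordinates. On $\partial G$ we have $\partial_kz/z_p=\partial_kZ/Z_p$. This
function is therefore rational and vanishes at infinity. Since
$(\partial_kZ)(p_j)=\delta_{jk}$, its only pole is $p_k$. Hence
\[
\frac{dz}{z_p}=dp+\sum_j\frac{\theta^j}{p-p_j},\qquad
\theta^j=\frac{dR^j}{Z_{pp}(p_j)} .
\]
The left side is integrable, so (\ref{T}) holds. Expansion at infinity gives
$du=\sum\theta^j$ and $dw=\sum p_j\theta^j$. Lemma \ref{L1} now applies to the
dual frame.

(ii) Near $p=p_j$ the form $(p-p_j)\vartheta$ is holomorphic, nonvanishing and
integrable. By the Frobenius theorem it has a first integral $Z$ with $dZ$ a
nonvanishing multiple of it. Thus $Z_p$ has a simple zero at $p_j$. Let $\phi$
be the value of $Z$ at the base point of $Y$, and let the $G_j$ be small discs
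around the $p_j$.

Outside smaller discs, $\vartheta$ has a first integral $z$ equal to $p$ at the
base point. We have $z=p+O(1/p)$, because $\vartheta=dp+O(1/p)$. Near
$\partial G$ the first integrals $Z$ and $\phi(z)$ agree at the base point, so
they coincide. Thus $z$ defines a map $Y\to\mathcal M_\phi$. It pulls back the
form $dz/z_p$ to $\vartheta$, and so it pulls back the poles and residues.

If $Y$ is itself an autonomous reduction, this map matches coframes and is a
local isomorphism. Finally, suppose that the data on $Y$ are pulled back from
two autonomous reductions. Their functions $Z$ pull back to first integrals on
$Y$, which differ by local biholomorphisms $Z\mapsto f(Z)$. After this change
both reductions have the same $\phi$, and both are isomorphic to
$\mathcal M_\phi$.
\qed

A Galilean transformation and a shift of $w$ make $u=w=0$ at any given point of
a reduction. In (\ref{Phi}) we take for $\Gamma$ circles slightly larger than
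the $\partial G_j$.

\begin{theorem}\label{Pcontour}
Near each of its points, with this normalization, every autonomous reduction is
of the form $\mathcal M_\phi$. A solution of the dKP hierarchy whose Sato
function is holomorphic outside $G$ and close to $p$ belongs to this reduction
if and only if it satisfies the symmetry constraint
\be
F_x=\Phi_c+\mathrm{const},\qquad c(z)=z-\phi(z). \label{cc}
\ee
\end{theorem}
\proof
The first statement is Lemma \ref{L4}(ii) with $Y=\Lambda$. For the second,
\[
\partial_{t_n}(F_x-\Phi_c)
=\frac1{2\pi\mathrm i}\oint_{\partial G}\phi(z(p))\,B_n'(p)\,dp .
\]
The $B_n'$ form a basis of the polynomials. So (\ref{cc}) holds exactly when the
Cauchy integral of $\phi(z(p))$ vanishes outside $G$. This means that
$\phi(z(p))$ extends holomorphically into $G$, that is, $z\in\mathcal M_\phi$.
\qed

The $N$ functions of one variable in the general solution of (\ref{GT}) are
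therefore the branches of $c$ on the $N$ circles.

\section{Waterbag constraint with the scaling symmetry}
The simplest scaling constraints use
$\Omega=\sum_{k=1}^{N-2}c_k\log(p-a_k)$. Here the $c_k$ are nonzero constants,
and $a_k=\partial_xS_k$ for wave functions $S_k$. Equations (\ref{sc}) read
\be
\D u=\sum_kc_k\,\partial_xa_k,\qquad \D w=\sum_kc_k\,\partial_ya_k. \label{W}
\ee
For $t\ne0$, equations (\ref{dKP}), (\ref{HJ}) and (\ref{W}) determine the $y$-
and $t$-derivatives of the $N$ fields $u,w,a_k$. The $y$-flow is
\be
\left\{
\begin{array}{l}
u_y=w_x,\\[2pt]
t\,w_y=\sum_kc_k\,\partial_xa_k-(x+tu)u_x-y\,w_x,\\[2pt]
\partial_ya_k=a_k\,\partial_xa_k+u_x .
\end{array}
\right. \label{Wy}
\ee
Its eigenvectors are
$\partial_u+p\,\partial_w+\sum_k(p-a_k)^{-1}\partial_{a_k}$, where the speed $p$
is a root of
\[
x+py+(p^2+u)t=\sum_k\frac{c_k}{p-a_k}.
\]
All the speeds depend explicitly on $\bt$. The next section shows that this is a
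reduction in our sense.

\section{Generic scaling constraint}\label{Sgeneric}
Fix a type, and let $\mathcal V$ be the manifold of triples $(u,w,\Omega)$ with
$\Psi=\Omega_p$ of that type. For $q$ not a pole of $\Psi$, define a vector
field $r(q)$ on $\mathcal V$ by
\[
r(q)u=1,\qquad r(q)w=q,\qquad
r(q)\Omega(p)=K(p,q):=\frac{\Psi(p)-\Psi(q)}{p-q}.
\]

Write $\Psi=g/h$ in lowest terms. The Bezoutian of two coprime polynomials is
nondegenerate. Hence, as $p$ varies, the functions $K(p,\cdot)$ span all
fractions $b/h$ with $\deg b<\max(\deg g,\deg h)$. It follows that
\be
\mathcal F:=\operatorname{span}\{1,\ q,\ K(p,q)\}
=\{b(q)/h(q):\ \deg b<M\},\qquad \dim\mathcal F=M. \label{F}
\ee

Put $Q(p)=\sigma(p)-\Psi(p)$. For generic $\bt$ it has $M$ simple zeros
$p_1,\dots,p_M$, and we work near such points. Since $r(q)\sigma=t$, we have
\be
r(q)Q(p)=\partial_p\,\frac{Q(p)-Q(q)}{p-q}. \label{E}
\ee

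\begin{theorem}\label{Pscaling}
The fields $r(q)$ span an integrable distribution of rank $M$. On each leaf, the
zeros $p_j$ of $Q$ and the fields $r_j=r(p_j)$ define an $M$-component
reduction. The solutions of these reductions are exactly the solutions of the
scaling constraint (\ref{sc}) of the given type.
\end{theorem}
\proof
The rank is $M$ by (\ref{F}). Integrability follows from the identity
\be
[r(a),r(b)]=\frac{2(r(a)-r(b))}{(a-b)^2}-\frac{r'(a)+r'(b)}{a-b}. \label{OPE}
\ee
On $u$ and $w$ this is immediate. Applied to $\Omega$, both sides are linear in
$\Psi$. On the family $\Omega=\log(p-s)$ we have $r(q)=(q-s)^{-1}\partial_s$,
and both sides equal $(a-b)(a-s)^{-2}(b-s)^{-2}\partial_s$. Differentiating in
$s$ and expanding at $s=\infty$ gives (\ref{OPE}) for every rational $\Psi$.

A nonzero element of $\mathcal F$ cannot vanish at $M$ points, so the $r_j$ form
a frame. Conditions (\ref{a}) hold by definition. Condition (\ref{c}) holds
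because $d_\bt p_j=-\omega(p_j)/Q'(p_j)$. By (\ref{E}),
$(r_jQ)(p_i)=Q'(p_i)/(p_i-p_j)$, which gives $r_j(p_i)=1/(p_j-p_i)$. The terms
of $[r_i,r_j]$ that come from $r_i(p_j)$ and $r_j(p_i)$ cancel the last term of
(\ref{OPE}). So (\ref{b}) holds, and Lemma \ref{L1} gives a reduction. Its
equations are
\be
du=\sum\theta^j,\qquad dw=\sum p_j\theta^j,\qquad
d_\bt\Omega=\sum K(p,p_j)\theta^j, \label{sys}
\ee
with $\theta^j=\xi_j\omega(p_j)$.

To compare (\ref{sys}) with (\ref{sc}), introduce the form
\[
\lambda=Q\,dp+(y+pt)\,du+t\,dw-d_\bt\Omega .
\]
Substitution, using (\ref{dKP}), gives
\[
\lambda(L_2)=\D u-L_2\Omega,\qquad \lambda(L_3)=p\,\D u+\D w-L_3\Omega .
\]
So (\ref{fin}) together with (\ref{sc}) means that $\lambda$ annihilates $L_2$
and $L_3$. Moreover,
\[
K(p,p_j)=y+(p+p_j)t-\frac{Q(p)}{p-p_j}.
\]
Given the first two equations (\ref{sys}), the third is therefore equivalent to
$\lambda=Q\vartheta$.

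Suppose that (\ref{sys}) holds. Then
\[
\vartheta(L_2)=u_x-\sum\xi_j=0,\qquad
\vartheta(L_3)=pu_x+w_x-\sum\xi_j(p+p_j)=0 .
\]
The residues of $\Psi$ are constant because $K$ contains no logarithms, and
(\ref{norm}) follows by expanding $K$ at infinity. Thus the scaling constraint
holds.

Conversely, suppose that the scaling constraint holds. The form $\lambda/Q-dp$
is rational in $p$ and regular at the poles of $\Psi$, and it has at most simple
poles at the $p_j$. By (\ref{norm}) it equals $du/p+dw/p^2+O(p^{-3})$ at
infinity. Hence $\lambda=Q\vartheta$ for some forms $\theta^j$ satisfying the
first two equations (\ref{sys}). The residues of
$\vartheta(L_2)=\vartheta(L_3)=0$ show that $\theta^j$ is a multiple of
$\omega(p_j)$. So (\ref{sys}) holds, and in particular the solution stays in one
leaf.
\qed

\section{Classification of reductions}
\begin{theorem}\label{Pclass}
Consider an $N$-component reduction near a generic point.
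\begin{itemize}
\item[(A)] If no speed depends explicitly on $\bt$, the reduction has the same
solutions $(u,w)$ as an autonomous reduction, that is, as a contour constraint
(\ref{cc}).
\item[(B)] If some speed depends explicitly on $\bt$, then all of them do. The
reduction has the same solutions $(u,w)$ as a reduction of Proposition
\ref{Pscaling}, either with $M=N$, or with $M=N+1$ and $\xi_{N+1}=0$.
\end{itemize}
\end{theorem}

\noindent\textbf{Proof of (B).}
Let $J\neq\emptyset$ be the set of indices for which $p_j$ depends on $\bt$. By
(\ref{c}) we may assume that $\partial_xp_j\ne0$ for $j\in J$. At fixed $R$ the
differentials of $p_j$, $\sigma(p_j)$ and $r_j$ are all multiples of
$\omega(p_j)$. Hence
\[
\sigma(p_j)=\Psi_j(p_j,R),\qquad r_j=r_j(p_j,R),\qquad j\in J,
\]
for some functions $\Psi_j(q,R)$ and vector fields $r_j(q,R)$.

Fix $R$ and $j\in J$. Let $\mathcal F_j$ be the space of functions
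$q\mapsto\ell(r_j(q,R))$, where $\ell\in T_R^*\Lambda$. Then
$\dim\mathcal F_j\le N$. By (\ref{a}) and (\ref{b}), $\mathcal F_j$ contains
$1$, $q$, and $1/(q-p_i)$ for every $i\notin J$. If $J=\{j\}$, these would be
$N+1$ independent functions. So $J$ has at least two elements.

Let $i\in J$, and let $j\ne i$ be arbitrary. Applying $r_j$ to
$\sigma(p_i)=\Psi_i(p_i,R)$ gives
\[
(r_j\Psi_i)(p_i)=t+\frac{\sigma'(p_i)-\Psi_i'(p_i)}{p_j-p_i}.
\]
Since $\sigma(p_j)=\sigma(p_i)+(p_j-p_i)\sigma'(p_i)+(p_j-p_i)^2t$, this is the
value at $p=p_i$ of
\be
(r_j\Psi_i)(p)=\partial_p\,\frac{\Psi_i(p)-\sigma(p_j)}{p-p_j}. \label{key}
\ee
Move $\bt$ in a plane $\omega(p_j)=0$, keeping $R$ fixed. Then $r_j$, $p_j$ and
$\sigma(p_j)$ stay fixed, while $p_i$ varies. So (\ref{key}) holds identically
in $p$.

\emph{The functions $\Psi_j$ are equal and rational.} For distinct $i,j\in J$
put
\[
K_{ij}(p,q)=\frac{\Psi_i(p)-\Psi_j(q)}{p-q}.
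\]
By (\ref{key}), $\partial_pK_{ij}(p,\cdot)\in\mathcal F_j$. Hence the functions
$K_{ij}(p,\cdot)$ span a space of dimension at most $N+1$. For any $N+2$
distinct points $s_l$ there is then a nontrivial relation
$\sum_l\gamma_lK_{ij}(s_l,q)=0$, that is,
\[
\Psi_j(q)\sum_l\frac{\gamma_l}{s_l-q}
=\sum_l\frac{\gamma_l\Psi_i(s_l)}{s_l-q}.
\]
So $\Psi_j$ is rational, of degree at most $N+1$, and likewise $\Psi_i$. Now
$K_{ij}$ is a rational function of finite rank. It is therefore a finite sum of
products of rational functions of $p$ and of $q$, and has no pole along $p=q$.
This gives $\Psi_i=\Psi_j=:\Psi$.

The coefficients of $\Psi$ solve a linear system whose entries are Taylor
coefficients of $\Psi_j$. Near a generic $R$ they are thus holomorphic in $R$,
and the type of $\Psi$ is constant.

\emph{All indices belong to $J$.} Suppose that $j\notin J$, and let $l\ge0$ be
the order of the pole of $\Psi$ at $p_j$. As $\sigma(p_j)$ varies with $x$, the
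right side of (\ref{key}) has a pole of order $l+2$ at $p_j$ for generic $\bt$.
The left side is a derivative of $\Psi$ within a family of constant type, so its
pole has order at most $l+1$. This is a contradiction.

\emph{The number of components.} The speeds are distinct zeros of
$Q=\sigma-\Psi$, so $N\le M$. The space $\mathcal F_j$ contains $1$, $q$ and all
$\partial_pK(p,\cdot)$. After adding one function $K(s,\cdot)$ it therefore
contains $\mathcal F$. By (\ref{F}), $N\ge M-1$.

Finally, let $Y$ be the manifold of triples $(u,w,\Psi)$ of the given type. By
(\ref{a}) and (\ref{key}), the map $\Lambda\to Y$ sends $r_j$ to $r(p_j)$. The
same is true for a leaf of Proposition \ref{Pscaling} through the corresponding
point. Lemma \ref{L3} completes the proof.
\qed

\noindent\textbf{Proof of (A).}
Here the eigenvectors may still depend on $\bt$. Put $P_j^{(0)}=p_j$ and
$P_j^{(k+1)}=r_j(P_j^{(k)})$. By (\ref{b}), for $i\ne j$,
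\[
r_jP_i^{(k+1)}=r_ir_jP_i^{(k)}
+\frac{2\bigl(r_jP_i^{(k)}-P_i^{(k+1)}\bigr)}{(p_i-p_j)^2}.
\]
By induction, $r_jP_i^{(k)}$ is a universal rational function of $p_j$ and
$P_i^{(0)},\dots,P_i^{(k)}$.

We claim that no $P_j^{(k)}$ depends on $\bt$. Suppose that this holds for
$k\le n$ and all indices, but that some $P_j^{(n+1)}$ depends on $\bt$. Consider
the $\bt$-independent map
\[
\pi_n:\ R\mapsto\bigl(u,\,w,\,P_i^{(k)}\bigr),\qquad 1\le i\le N,\quad
0\le k\le n .
\]
Near a generic point its image is a manifold $Y_n$ with $\dim Y_n\le N$. It
sends $r_j$ to
\[
V+P_j^{(n+1)}\,\partial/\partial P_j^{(n)},
\]
where $V$ is a universal vector field on the target space with no
$P_j^{(n)}$-component. Varying $\bt$, we see that both $V$ and
$\partial/\partial P_j^{(n)}$ are tangent to $Y_n$.

For $1\le k\le n$, the variable $P_j^{(k)}$ enters $V$ only as the coefficient
of $\partial/\partial P_j^{(k-1)}$. Thus
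$[\partial/\partial P_j^{(k)},V]=\partial/\partial P_j^{(k-1)}$. It follows that
$\partial/\partial p_j$ is tangent to $Y_n$, and so are all derivatives of $V$
with respect to $p_j$. The components of $V$ along $u$, $w$ and the $p_i$ with
$i\ne j$ are
\[
1,\qquad p_j,\qquad \frac1{p_j-p_i}.
\]
These are $N+1$ linearly independent functions of $p_j$. So $V$ and its
derivatives span a space of dimension at least $N+1$, which contradicts
$\dim Y_n\le N$. The claim is proved.

Choose $n$ so that $\pi_n$ and $\pi_{n+1}$ have the same generic rank. Near a
generic point the $P_j^{(n+1)}$ are then functions on $Y_n$. Hence the $r_j$
project to $\bt$-independent vector fields on $Y_n$. Freezing $\bt$ in the $r_j$
gives an autonomous reduction, by Lemma \ref{L1}. It has the same projection to
$Y_n$, so Lemma \ref{L3} applies.
\qed

\begin{small}
\noindent\textbf{Remark.} The case $M=N+1$ does occur. Take the fields $u,w$,
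the function $\Psi=p^3+2up+w$, any two of the three zeros of $Q$, and
$r_j=\partial_u+p_j\partial_w$. Then (\ref{E}) holds, and
(\ref{a})--(\ref{c}) follow as in Proposition \ref{Pscaling}.
\end{small}

\section{A universal symmetry constraint}\label{Suniv}
The two cases of Proposition \ref{Pclass} differ as systems, but their solutions
overlap. Call a solution of (\ref{W}) \emph{regular} at a point if $t\ne0$
there, the $a_k$ are distinct, the speeds are distinct, and no amplitude
vanishes.

\begin{theorem}\label{Puniv}
Fix $N\ge3$ and any nonzero constants $c_1,\dots,c_{N-2}$. Every regular
solution of (\ref{W}) is locally a solution, with the same speeds and
amplitudes, of a unique germ of an autonomous $N$-component reduction. Every
germ of an autonomous $N$-component reduction arises in this way.
\end{theorem}
\proof
The first statement follows from Lemma \ref{L2} and Lemma \ref{L4}(ii), with $Y$
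the space of the variables $\bt$.

For the second, take an autonomous reduction and a point $R^0$, and put
$P_i=r_i(p_i)$. We first find $t_0\ne0$ and distinct numbers $a_k$, different
from the $p_i$, such that at $R^0$
\begin{gather}
c_k=-t_0\,\frac{\prod_i(a_k-p_i)}{\prod_{l\ne k}(a_k-a_l)},\label{res}\\
\Delta_i:=P_i+\sum_{l\ne i}\frac1{p_i-p_l}-\sum_k\frac1{p_i-a_k}\ne0 .
\label{nd}
\end{gather}
If $N=3$, a generic $a_1$ satisfies (\ref{nd}), and (\ref{res}) determines
$t_0$.

Let $N\ge4$. For each $i$ at most one $l$ satisfies $P_i+1/(p_i-p_l)=0$. There
are more than $N$ pairs of indices, so after renumbering
\be
P_{N-1}+\frac1{p_{N-1}-p_N}\ne0,\qquad P_N+\frac1{p_N-p_{N-1}}\ne0 .
\label{pair}
\ee
The fractions in (\ref{res}) vanish at the point $a_k=p_k$, $k\le N-2$. Their
Jacobian matrix there is diagonal, with entries
$(p_k-p_{N-1})(p_k-p_N)\neq0$. So for large $t_0$, equations (\ref{res}) have a
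solution with $a_k\to p_k$, and $a_k\ne p_k$ because $c_k\ne0$. As
$t_0\to\infty$ we have $\Delta_i\to\infty$ for $i\le N-2$, while $\Delta_{N-1}$
and $\Delta_N$ tend to the numbers (\ref{pair}). Thus (\ref{nd}) holds for large
$t_0$.

By (\ref{res}) there are $x_0,y_0$ such that, at $R^0$ and $\bt=(x_0,y_0,t_0)$,
\[
Q(p)=\sigma(p)-\sum_k\frac{c_k}{p-a_k}
=t_0\,\frac{\prod_i(p-p_i)}{\prod_k(p-a_k)} .
\]
Extend the $a_k$ to functions of $R$ by the integrable L\"owner equations
$r_j(a_k)=1/(p_j-a_k)$. Then $r_j$ acts on $Q$ by (\ref{E}) with $q=p_j$.

Consider the hodograph equations $h_i:=Q(p_i)=0$, $i=1,\dots,N$. On their
solution set, (\ref{E}) and (\ref{b}) give
\[
r_j(h_i)=0\quad(j\ne i),\qquad
r_i(h_i)=Q'(p_i)P_i+\tfrac12Q''(p_i)=Q'(p_i)\Delta_i\ne0 .
\]
The implicit function theorem therefore gives $R(\bt)$. Differentiating $h_i=0$
yields
\[
\theta^i=-\frac{\omega(p_i)}{Q'(p_i)\Delta_i}.
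\]
So $R(\bt)$ solves the given reduction with nonzero amplitudes, and its speeds
are the zeros of $Q$. The fields $u,w,a_k$ satisfy (\ref{sys}). By Proposition
\ref{Pscaling} they form a regular solution of (\ref{W}).
\qed

Thus the overdetermined system (\ref{GT}), in $N$ independent variables, is
encoded in the single evolution system (\ref{Wy}) in the variables $x,y$, with
$t$ as a parameter. The $N$ functions of one variable in its general solution
become Cauchy data for (\ref{Wy}).

\section{Conclusion}
For the dKP equation, the description of reductions by symmetry constraints
proposed in \cite{BK} is complete. A Gibbons--Tsarev reduction is the constraint
(\ref{cc}). If the speeds are allowed to depend on $x,y,t$, the only further
reductions are the scaling constraints (\ref{sc}), with at most one wave
switched off. Rationality of $\Psi$ is not assumed in the classification; it is
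forced by the finite number of fields. Finitely many wave functions also suffice
to reach every Gibbons--Tsarev reduction, through the constraint (\ref{W}).

The results are local and holomorphic, and the classification holds near generic
points. We do not know whether it persists without the simple wave condition
(R3), or for systems with source terms. We have not treated the dispersionless
Toda equation, which is the second example of \cite{BK}.

\end{document}
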